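\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fl}[1]{\lfloor \log #1\rfloor}

\title{Single-sample auctions for regular and $\alpha$-strongly regular bidders\\ in downward-closed environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with one sample from each bidder's distribution is known to be able to earn a constant fraction of the optimal revenue in two settings: matroid environments with regular distributions, and downward-closed environments with Monotone Hazard Rate (MHR) distributions. For downward-closed environments with $\alpha$-Strongly Regular ($\alpha$-SR) distributions, Cole and Rao obtained the approximation factor $(2+\alpha)/\alpha$. With $n$ regular bidders, random posted prices give $O(\log n)$.

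We improve both bounds exponentially. Every downward-closed environment has a truthful single-sample mechanism with approximation factor $O((\log\log n)^2\log\log\log n)$ for all independent regular distributions, identical or not. For $\alpha$-SR distributions the factor is $O(\log^2(1/\alpha)\log\log(1/\alpha))$, for any number of bidders. No samples are needed if every bidder belongs to a known class of at least two identically distributed bidders.
\end{abstract}

\section{Introduction}

Myerson's revenue-optimal auction~\cite{M} is built from the distributions of the bidders' values. Work going back to Bulow and Klemperer~\cite{BK} asks how much revenue a seller loses by not knowing them. Hartline and Roughgarden~\cite{HR} showed that the Vickrey-Clarke-Groves (VCG) mechanism, run with a duplicate of every bidder, loses only a constant factor. Dhangwatnotai, Roughgarden and Yan~\cite{DRY} showed the same for VCG with a single sample as the reserve price. Both results come in two versions. One allows all regular distributions but needs the feasible sets of winners to form a matroid. The other allows every downward-closed environment, such as a combinatorial auction with single-minded bidders, but needs MHR distributions.

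The $\alpha$-SR distributions of Cole and Roughgarden~\cite{CR} (see also Schweizer and Szech~\cite{SS}) range from MHR at $\alpha=1$ to regular at $\alpha=0$. Cole and Rao~\cite{CRao} extended a number of MHR results to this class. In particular, they showed that VCG with duplicates is a $(2+\alpha)/\alpha$-approximation in downward-closed environments, and that VCG with lazy monopoly reserves earns an $\alpha^{1/(1-\alpha)}$ fraction of the optimal welfare.

For these mechanisms a loss of order $1/\alpha$ is unavoidable. Take $k$ bidders with the $\alpha$-SR distribution $1-(1+\frac{1-\alpha}{\alpha}v)^{-1/(1-\alpha)}$, which has mean $1$ and monopoly revenue at most $\alpha$. Add $k$ bidders who are uniform on $[1/4,1/2]$, and allow only one of the two groups to be served. For large $k$, VCG almost always picks the first group and earns $O(\alpha k)$, whereas the second group would pay $k/4$. The question is whether such a loss is the price of not knowing the distributions, or only the price of using VCG.

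We show that nearly all of it is the price of using VCG. The results are summarized in Table~\ref{tbl:results}. They hold in every downward-closed environment, and the benchmark is the optimal revenue of a seller who knows all the distributions. To our knowledge, Theorem~\ref{thm:regular} is the first $o(\log n)$ guarantee in this setting for regular bidders and a constant number of samples.

\begin{table}[tb]
\centering
\begin{tabular}{l c c c}\hline
Mechanism & MHR & $\alpha$-SR & regular\\ \hline\hline
VCG with duplicates & $3$~\cite{HR} & $\frac{2+\alpha}{\alpha}$~\cite{CRao} & no constant\\[2pt] \hline
Random posted prices & $O(\log n)$ & $O(\log n)$ & $O(\log n)$\\ \hline
This paper, with one & $O(1)$ & $O(\log^2\frac1\alpha\log\log\frac1\alpha)$ & $O((\log\log n)^2\log\log\log n)$\\
sample or with duplicates & & (Thm.~\ref{thm:alpha}) & (Thm.~\ref{thm:regular})\\ \hline\hline
\end{tabular}
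\caption{Approximation factors for the optimal revenue in downward-closed environments. The second row multiplies each sample by one of $O(\log n)$ powers of two, chosen at random.}
\label{tbl:results}
\end{table}

Constant factors beyond MHR are known under other assumptions. Devanur, Hartline and Yan~\cite{DHY} and Chen, Gravin and Lu~\cite{CGL} treat downward-closed environments in which the roles of the bidders are randomly permuted. Feng and Jin~\cite{FJ} extend many results for regular and MHR distributions to quasi-regular and quasi-MHR distributions. With polynomially many samples per bidder one can approach the optimum~\cite{CR,DHP,GHZ}. For example, Devanur, Huang and Psomas~\cite{DHP} use $\widetilde O(n^2\epsilon^{-4})$ samples to lose an $\epsilon$ fraction in downward-closed environments with regular bidders.

There are two main difficulties. The first is that the optimal auction relies on virtual values far out in the tails, and one sample says almost nothing about them. By the minimax theorem we may put a prior on the distributions. We then redraw the optimal set of winners from its posterior. A redrawn winner of value $t$ need not have a large virtual value, but $t$ equals the expected virtual value of such a bidder given that its value is at least $t$. To collect this amount we trade a $2^{-r}$ fraction of the winners of value $t$ for bidders of value $2^rt$. Sparse random subsets of the winners turn out to be close to product distributions, and so they can be imitated by making independent price offers.

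The second difficulty is to choose among many systems of offers, truthfully, without being misled by large values as VCG is in the example. Our mechanism uses some bidders as auditors, who estimate the rent that each system would leave to the buyers. It also pays an information penalty at each price level, which prevents it from overfitting to the auditors.

Several ingredients are adapted from earlier work. Setting bidders aside at random is due to Goldberg, Hartline and Wright~\cite{GHW}, and the minimax view of prior-independent design appears in~\cite{HJL}. Sampling from a posterior goes back to Thompson~\cite{Th}. The choice rule is a nested logit~\cite{McF} version of the exponential mechanism~\cite{MT,HK}, and its analysis is a multi-scale PAC-Bayes bound~\cite{McA,AB}. Revealing a few coordinates to decorrelate the others is the pinning technique of~\cite{Mon,RT}. Hiding a set in independent noise comes from proofs of the spread lemma~\cite{ALWZ,MNSZ}.

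Our theorems concern information rather than computation. The mechanisms are obtained from a minimax argument, and we give no efficient implementation. We also do not determine whether a constant factor is possible.

Section~\ref{sec:prelims} contains definitions and standard facts. Section~\ref{sec:approx} states the theorems and analyzes the mechanisms from which they are built. Section~\ref{sec:learn} shows how to derive good offers from the bids.

\section{Preliminaries}\label{sec:prelims}

There are $n$ bidders and a family of feasible sets of winners that is closed under taking subsets. We may assume that every singleton is feasible. For $y\ge0$, let $W(y)$ be the maximum of $\sum_{i\in S}y_i$ over feasible $S$. The function $W$ is monotone and subadditive. If $\chi$ is a random $0/1$ vector, independent of $y$, with $\E\chi_i\ge p$ for all $i$, then
\begin{equation}\label{eq:thin}
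\E\, W(\chi y)\ge p\,\E\, W(y).
\end{equation}
Operations on vectors are coordinatewise. Logarithms are base $2$, and $C$ denotes an absolute constant that may change from line to line.

The values $v_i\sim F_i$ are independent, and $F=(F_1,\ldots,F_n)$. Let $q_i(t)=1-F_i(t)$ and $R_i(t)=tq_i(t)$, and let $\mu_i$ be the median of $F_i$. As usual, $F_i$ has a positive density on an interval of positive reals, and $R_i(t)\to0$ as $t\to\infty$. The virtual value is $\phi_i(v)=v-q_i(v)/F_i'(v)$.

\begin{define}[\cite{CR}]
$F_i$ is $\alpha$-SR if $\phi_i(v)-\alpha v$ is nondecreasing. It is regular if it is $0$-SR.
\end{define}

For a regular distribution, $R_i(t)$ is a concave function of $q_i(t)$, and hence a unimodal function of $t$. Myerson~\cite{M} showed that $\E[\phi_i(v_i)\one\{v_i\ge t\}]=R_i(t)$, and that the optimal revenue is $\OPT(F)=\E\,W(\phi^+(v))$, where $\phi^+=\max\{\phi,0\}$. If $F_i$ is $\alpha$-SR with $0<\alpha<1$, its monopoly price $p$ satisfies $q_i(p)\ge\alpha^{1/(1-\alpha)}\ge\alpha/3$~\cite{CR}.

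A \emph{single-sample mechanism} sees the bids and one independent sample $s_i\sim F_i$ for each bidder. It is \emph{truthful} if, for all samples and all bids of the others, bidding one's value maximizes expected utility over the mechanism's coins, and a truthful bidder never has negative utility. By~\cite{M}, every monotone allocation rule has payments that make it truthful. We always use these payments.

We write $\KL$ for relative entropy, in nats, and $\kl(x\|y)$ for its value on two Bernoulli distributions. We use the chain rule, convexity, and the variational inequality
\begin{equation}\label{eq:dv}
\E_P[Y]\le\KL(P\|Q)+\ln\E_Q[\exp Y],
\end{equation}
which is tight for $P\propto Q\exp Y$. It has two consequences for $0<\epsilon\le1$. Suppose that under $Q$, conditioned on some variables, $Y$ is a sum of independent $[0,1]$-valued terms and has conditional mean $\bar Y$. Applying~\eqref{eq:dv} to $\pm\epsilon(Y-\bar Y)-\epsilon^2\bar Y$ gives
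\begin{equation}\label{eq:sum}
|\E_PY-\E_P\bar Y|\le\epsilon\,\E_P\bar Y+\KL(P\|Q)/\epsilon.
\end{equation}
Applying~\eqref{eq:dv} to $\epsilon$ times the indicator of a set gives
\begin{equation}\label{eq:excess}
\textstyle\sum_x\big(P(x)-(1+\epsilon)Q(x)\big)^+\le\KL(P\|Q)/\epsilon.
\end{equation}

\section{Approximation Algorithms with a Single Sample}\label{sec:approx}

\subsection{The Revenue Bounds}

\begin{thm}\label{thm:regular}
For every downward-closed environment with $n$ bidders there is a truthful single-sample mechanism whose expected revenue, for all regular $F_1,\ldots,F_n$, is an $O((\log\log n)^2\log\log\log n)$-approximation to $\OPT(F)$.
\end{thm}

\begin{thm}\label{thm:alpha}
Let $0<\alpha<1$. For every downward-closed environment there is a truthful single-sample mechanism whose expected revenue, for all $\alpha$-SR $F_1,\ldots,F_n$, is an $O(\log^2(4/\alpha)\log\log(4/\alpha))$-approximation to $\OPT(F)$.
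\end{thm}

\begin{cor}
The same bounds hold without samples if every bidder has a duplicate, as in~\cite{HR,CRao}. They also hold if the bidders are divided into known classes of at least two identically distributed bidders, as in~\cite{DRY}.
\end{cor}
\begin{proof}
In the first case, reject the duplicates and use their bids as samples. In the second, form as many pairs as possible within each class at random, and use a random member of each pair as the sample for the other. Every bidder remains a buyer with probability at least $1/3$. By~\eqref{eq:thin}, the buyers retain a third of $\OPT(F)$ in expectation.
\end{proof}

We prove the two theorems together. Let $L_0$ be a large absolute constant. In the \emph{regular case} (Theorem~\ref{thm:regular}) let $L=\max\{L_0,2\lceil\log n\rceil\}$. In the \emph{$\alpha$-SR case} (Theorem~\ref{thm:alpha}) let $L=\max\{L_0,\lceil8/\alpha\rceil\}$. Call $F$ \emph{admissible} if it satisfies the hypothesis of the theorem in question.

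Let $\cM$ be the set of randomized monotone allocation rules that depend only on the integers $\fl{s_i}$ and $\fl{v_i}$. We identify a rule with its table of winning probabilities.

\begin{lem}\label{lem:prior}
Let $F$ be drawn from a known prior supported on finitely many admissible profiles. Let $\Rev$ be the largest expected revenue of a rule in $\cM$ under this prior. Then $\E\,\OPT(F)\le\beta\,\Rev$, where $\beta=C\log^2L\log\log L$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:regular} and~\ref{thm:alpha}]
The set $\cM$ is convex, and it is compact in the product topology. Fix the samples and the other bids, and suppose that bidder $i$ wins with probability $x(g)$ when $\fl{v_i}=g$. Its expected payment is
\[
\sum_gR_i(2^g)\big(x(g)-x(g-1)\big)=\sum_gx(g)\big(R_i(2^g)-R_i(2^{g+1})\big).
\]
The coefficients on the right are absolutely summable, since $R_i$ is unimodal. So for each $F$, the revenue minus $\OPT(F)/\beta$ is a continuous affine function on $\cM$. By Lemma~\ref{lem:prior} and the minimax theorem, any finitely many of these functions are simultaneously nonnegative at some point of $\cM$. By compactness, all of them are.
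\end{proof}

The rest of the paper proves Lemma~\ref{lem:prior}. The prior is now fixed, and expectations include the draw of $F$ unless we condition on it.

\subsection{Floors and Levels}

Let $j=\lceil6\log L\rceil$. The \emph{floor} of bidder $i$ is $b_i=\fl{s_i}+j$. A floor $b$ is \emph{good} for $i$ if $2^b\ge\mu_i$, and \emph{low} otherwise. The \emph{level} of bidder $i$ is $\hat v_i=\fl{v_i}$ in the $\alpha$-SR case. In the regular case it is the smaller of $\fl{v_i}$ and the \emph{cap} $\fl{s_i}+L-1$. Define
\[
\pi_{ib}(g)=\Pr[b_i=b,\ \hat v_i\ge g\mid F],\qquad m_{ib}(g)=2^g\pi_{ib}(g).
\]
Thus $m_{ib}(g)=\Pr[b_i=b\mid F]\,R_i(2^g)$, except that it is zero above the cap. We drop subscripts when they are clear.

\begin{lem}\label{lem:facts}
Let $F$ be admissible. The following hold for each bidder.
\begin{enumerate}
\item[(a)] If $t\le t'$, then $R(t')(1-q(t))\le R(t)(1-q(t'))$. Consequently $q(2t)\le q(t)/(2-q(t))$, and for $k\ge1$ both $q(k\mu)$ and $1-q(\mu/k)$ are at most $1/(k+1)$.
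\item[(b)] If $\mu\le t\le t'$, then $R(t')\le2R(t)$. If $2^\ell\ge\mu$, then
\[\sum_{g\ge\ell}\big(m(g)-m(g+1)\big)^+=\max_{g\ge\ell}m(g)\le2m(\ell).\]
\item[(c)] In the $\alpha$-SR case, $R(2^Lt)\le R(t)/2$ for $t\ge\mu$. In both cases, $m_{ib}(\ell+L)\le m_{ib}(\ell)/2$ if $\ell\ge b$ and $2^\ell\ge\mu$.
\item[(d)] Each of the events ``$b_i$ is low'' and ``$\hat v_i\ge b_i$'' has probability at most $L^{-2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) As a function of the quantile $q$, the revenue is concave and nonnegative. So $R/(1-q)$ is nondecreasing in $q$, which is the first claim. The others follow by taking $(t,t')$ to be $(t,2t)$, $(\mu,k\mu)$ and $(\mu/k,\mu)$.

(b) The first claim follows from (a), as $1-q(t)\ge1/2$. The second follows because $m$ is unimodal and tends to $0$.

(c) Let $p$ be the monopoly price. Since $q(p)\ge\alpha/3$, part (a) gives $2p\le6\mu/\alpha\le2^{L/2}\mu$. For $t\ge2p$ in the support we have $\phi(t)\ge\alpha t/2$, and so
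\[\frac{d\ln R}{d\ln t}=-\frac{\phi(t)}{t-\phi(t)}\le-\frac\alpha2.\]
Hence for $t\ge\mu$, $R(2^Lt)\le2^{-\alpha L/4}R(2^{L/2}t)\le R(t)/2$. In the regular case, $\ell+L$ is above the cap.

(d) A low floor requires $s_i<2^{1-j}\mu$. The event $\hat v_i\ge b_i$ requires $s_i\le\mu/k$ or $v_i\ge k\mu$, where $k=2^{(j-1)/2}$. Now apply (a).
\end{proof}

\subsection{Revenue of Simple Mechanisms}

Several error terms will be charged to the following quantities.

\begin{lem}\label{lem:simple}
Each of the following is at most $C\,\Rev$.
\begin{enumerate}
\item[(a)] $\E\,W(\min\{s,v\})$.
\item[(b)] $\E\,W(\mu)$, and $\E\,W(t\one\{v\ge t\})$ where $t_i=2^{\fl{\mu_i}+k}$ for a fixed integer $k\ge0$.
\item[(c)] $\E\,W(\chi2^{\hat v})$, where the $\chi_i$ are fresh independent Bernoulli variables of mean $1/L$.
\item[(d)] $\E\,W(\one\{b\text{ is low}\}2^{\hat v})$.
\end{enumerate}
\end{lem}
\begin{proof}
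Consider posting the price $2^{\fl{s_i}+k_i}$ to each bidder $i$, and serving the feasible set of accepting bidders with the largest total price. This rule is in $\cM$.

(a) Take $k_i=0$. By symmetry and subadditivity, $\E\,W(\min\{s,v\})\le2\,\E\,W(s\one\{v\ge s\})\le4\,\Rev$.

(b) Take $k_i=k$. With probability at least $1/4$ we have $s_i\in[\mu_i/3,\mu_i]$, and then the price lies in $[t_i/4,t_i]$. So~\eqref{eq:thin} bounds the second quantity by $16\,\Rev$. For $k=0$, another application of~\eqref{eq:thin} bounds the first.

(c) In the regular case take $k_i$ uniform in $\{0,\ldots,L-1\}$. If $v_i\ge s_i$, the price equals $2^{\hat v_i}$ with probability $1/L$. If $v_i<s_i$, then $2^{\hat v_i}\le\min\{s_i,v_i\}$, and (a) applies.

In the $\alpha$-SR case give each bidder a grid, consisting of the powers of two whose exponents lie in an independent uniform residue class modulo $L$. Round each bid down to the grid, and select a feasible set with the largest rounded total, breaking ties in a fixed order. The expected total is at least the quantity in (c). Offer each selected bidder the larger of its threshold $t$ and $2^{\fl{s_i}}$.

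Fix $t$ and let $t'=\max\{t,\mu_i\}$. The expected contribution of bidder $i$ to the rounded total is at most the sum of $R_i$ over the grid points that are at least $t$. By Lemma~\ref{lem:facts}(b,c), the points that are at least $t'$ contribute at most $4R_i(t')$. If $t<\mu_i$, the remaining points contribute at most $2\mu_i=4R_i(t')$. On the other hand, when $s_i\in[\mu_i/3,\mu_i]$ the expected payment is at least $R_i(t')/6$. So the revenue is a constant fraction of the rounded total.

(d) Given $F$, the level is nondecreasing in $s_i$, while the floor is low exactly when $s_i$ is below a threshold. Thus by Lemma~\ref{lem:facts}(d), each coordinate is stochastically dominated by the corresponding coordinate in (c). The coordinates are independent given $F$.
\end{proof}

Next we replace virtual values by random marks. Suppose that bidder $i$ has a good floor $b$ and level $\ell\ge b$. We \emph{mark} it with probability $(\pi(\ell)-2\pi(\ell+1))^+/(\pi(\ell)-\pi(\ell+1))$. Other bidders are not marked. Let $X_i=2^{\hat v_i}$ if $i$ is marked, and $X_i=0$ otherwise. For good $b$ and $\ell\ge b$,
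\begin{equation}\label{eq:mark}
2^\ell\Pr[b_i=b,\ X_i=2^\ell\mid F]=\big(m_{ib}(\ell)-m_{ib}(\ell+1)\big)^+.
\end{equation}

\begin{lem}\label{lem:marks}
$\E\,\OPT(F)\le C\,\E\,W(X)+Cj\,\Rev$.
\end{lem}
\begin{proof}
Condition on $F$. Define $X^0_i\in\{0,2^{\fl{v_i}}\}$ in the same way as $X_i$, with the same coin, but with no floor or cap and with $q_i(2^\ell)$ in place of $\pi(\ell)$. Then $\E[X_i^0\one\{X^0_i\ge2^\ell\}]=\max_{g\ge\ell}R_i(2^g)$. For $t\ge0$,
\[
\E(\phi_i^+-t)^+\le\sup_{p\ge t}R_i(p)\le2\max_{2^g>t/2}R_i(2^g)=2\,\E[X_i^0\one\{X_i^0>t/2\}]\le\E(4X_i^0-t)^+.
\]
As a function of one coordinate $y_i$, $W$ is a constant plus $(y_i-t)^+$ for some $t\ge0$. Replacing one coordinate at a time gives $\OPT(F)\le4\,\E\,W(X^0)$.

Let $X_i^1=X_i^0\one\{X_i^0\ge2^{\fl{\mu_i}+j}\}$. The vector $X^0-X^1$ is at most $\mu$ plus the $j$ vectors in Lemma~\ref{lem:simple}(b) with $0\le k<j$. On average over $F$ it therefore contributes at most $Cj\,\Rev$.

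Let $\chi_i$ indicate that $b_i$ is good and $s_i\le\mu_i$. This has probability at least $1/4$ and is independent of $X^1$, so $\E\,W(X^1)\le4\,\E\,W(\chi X^1)$. Moreover $\chi_iX_i^1\le X_i$ unless $\hat v_i$ equals the cap. This settles the $\alpha$-SR case.

In the regular case let $N_i=\chi_iX_i\one\{\hat v_i=\text{cap}\}$. A bidder at its cap with a good floor is always marked. So Lemma~\ref{lem:facts}(b) gives $\E[\chi_iX^1_i\one\{\hat v_i=\text{cap}\}]\le2\,\E N_i$. By Lemma~\ref{lem:facts}(a), $\Pr[N_i>0]\le2^{j+1-L}\le1/(2n)$. Hence $\sum_i\E N_i\le2\,\E\max_iN_i\le2\,\E\,W(X)$.
\end{proof}

\subsection{Revenue of the Audited Mechanism}

The main mechanism has parameters $0<\epsilon\le1/10$ and $0<\kappa\le1/2$, and a finite set $\cG$ of levels. A \emph{plan} is a sequence $a=(a_g)_{g\in\cG}$ from a finite set. We write $a_{\ge g}$ and $a_{>g}$ for its upper parts.

\begin{enumerate}
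\item A random set of bidders, chosen independently of the samples and bids, are \emph{informants}. From their rounded samples and bids the seller computes a distribution $Q$ over plans. It also computes \emph{offer probabilities} $\gamma_{ibg}\in[0,1]$, which are functions of $a_{\ge g}$ and are zero for $g<b$.
\item Each other bidder independently becomes a \emph{candidate} with probability $\kappa$, an \emph{auditor} with probability $\kappa$, and is otherwise ignored. It also receives a uniform $\omega_i\in[0,1]$. Only candidates can win.
\item Under plan $a$, candidate $i$ is \emph{available at level $g$} if $\omega_i\le\gamma_{ib_ig}$ and $\hat v_i\ge g$. A \emph{sale} is a feasible set of candidates, each assigned a level $g$ at which it is available. Its \emph{total} is the sum of the numbers $2^g$. Let $t(a)$ be the largest total of a sale. Ties among sales are broken in a fixed order.
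\item The score of plan $a$ is
\[
U(a)=t(a)-(1+3\epsilon)\sum_g\hat D_g(a),\quad\text{where}\quad\hat D_g(a)=\sum_{\text{auditors }i}\gamma_{ib_ig}\,2^{g+1}\one\{\hat v_i\ge g+1\}.
\]
\item Let $\tau_g=2^{g+1}/\epsilon$. Draw a plan from the distribution $P$ that attains
\[
V=\max_P\Big(\E_P\,U(a)-\sum_g\tau_g\KL(P_{\ge g}\|Q_{\ge g})\Big),
\]
where $P_{\ge g}$ and $Q_{\ge g}$ are the laws of $a_{\ge g}$. Serve the best sale of this plan.
\end{enumerate}

\begin{lem}\label{lem:audit}
For every choice of $Q$ and $\gamma$, the audited mechanism is in $\cM$, and $\E V\le C\,\Rev$.
\end{lem}
\begin{proof}
Let $\bar\tau_g=\sum_{g'\le g}\tau_{g'}$. Starting from the lowest level, define
\[U(a_{>g})=\bar\tau_g\ln\E_Q\big[\exp(U(a_{\ge g})/\bar\tau_g)\mid a_{>g}\big].\]
By the chain rule and the equality case of~\eqref{eq:dv}, the maximizer is
\[
P(a)=Q(a)\exp\sum_g\frac{U(a_{\ge g})-U(a_{>g})}{\bar\tau_g}.
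\]
Since $\bar\tau_g$ increases with $g$, every proper upper part of $a$ has a negative net coefficient in this exponent. So if all scores weakly increase and $U(a)$ is unchanged, then $P(a)$ does not increase.

Fix everything except the level of a candidate $i$, and let $x(g)$ be its winning probability when $\hat v_i=g$. Raise its level from $g$ to $g'$. No score decreases. Suppose that afterwards the best sale of plan $a$ does not use $i$ at a level above $g$. Then $a$ has the same best sale and score as before, so $P(a)$ has not increased. This shows that $x$ is nondecreasing. It also shows that, whatever its level, $i$ is served at level $g$ with probability at most $x(g)$.

Now condition on $F$ and on the informants. Let $h_{ibg}=1-m_{ib}(g+1)/m_{ib}(g)$, which lies in $[-1,1]$ whenever $m_{ib}(g)>0$. Let $H$ be the sum of $2^gh_{ib_ig}$ over the served bidders $i$ and their assigned levels $g$. If $b$ is good, then by Lemma~\ref{lem:facts}(b) the event $b_i=b$ contributes
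\[
\sum_gm_{ib}(g)\big(x(g)-x(g-1)\big)\ge\frac12\sum_gx(g)\big(m_{ib}(g)-m_{ib}(g+1)\big)^+=\frac12\sum_g\pi_{ib}(g)\,x(g)\,2^gh_{ibg}^+
\]
to the expected payment of $i$. This is at least half its contribution to $\E H$. Bidders with low floors contribute at most $W(\one\{b\text{ is low}\}2^{\hat v})$ to $H$. So, after averaging, $\E H\le C\,\Rev$ by Lemma~\ref{lem:simple}(d).

Let $D_g(a)$ be the sum of $2^g(1-h_{ib_ig})$ over the candidates available at level $g$. Its terms are nonnegative, so $H\ge t(a)-\sum_gD_g(a)$ for the chosen plan $a$. For a fixed plan, the contributions of bidder $i$ to $D_g$ and to $\hat D_g$ lie in $[0,2^{g+1}]$. At most one of them is nonzero, and both have mean $\kappa\sum_b\gamma_{ibg}m_{ib}(g+1)$. Also $\exp(\epsilon)-1\le1-\exp(-(1+3\epsilon)\epsilon)$. By convexity of the exponential and independence of the bidders,
\[\E\exp\big((D_g(a)-(1+3\epsilon)\hat D_g(a))/\tau_g\big)\le1.\]
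The exponent depends on $a$ only through $a_{\ge g}$. Thus~\eqref{eq:dv} and Jensen's inequality give
\[\E\,\E_P\big[D_g-(1+3\epsilon)\hat D_g\big]\le\tau_g\,\E\,\KL(P_{\ge g}\|Q_{\ge g}).\]
Summing over $g$ yields $\E H\ge\E V$.
\end{proof}

\section{Learning the Plans from the Bids}\label{sec:learn}

It remains to choose $Q$ and $\gamma$ so that $\E V$ is comparable to $\E\,W(X)$.

\subsection{Resampling the Winners}

We summarize each bidder by a \emph{record} $(b,\ell)$ with $b\le\ell$. With probability $1/2$ the record is \emph{genuine}: it is $(b_i,\hat v_i)$ if $\hat v_i\ge b_i$, and it is empty otherwise. With probability $1/2$ it is a \emph{decoy}. In that case $\ell$ is $\fl{\min\{s_i,v_i\}}$ minus a uniform element of $\{0,\ldots,2L\}$, and $b=\ell-k$ with probability $2^{-k-1}$ for $k\ge0$. Decoys serve only to make the next lemma hold below the median.

Given $F$, let $p_{ib\ell}$ be the probability that $i$ has record $(b,\ell)$. Let $p^*_{ib\ell}$ be the probability that, in addition, the record is genuine and $i$ is marked.

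\begin{lem}\label{lem:dom}
If $b\le\ell\le g\le\ell+2L$, then $m_{ib}(g)\le12\cdot2^\ell p_{ib\ell}$. Also $\sum_{\ell'\ge\ell}2^{\ell'}p^*_{ib\ell'}\le12\cdot2^\ell p_{ib\ell}$.
\end{lem}
\begin{proof}
By~\eqref{eq:mark} and Lemma~\ref{lem:facts}(b), the sum is at most $m_{ib}(\ell)$. So it suffices to prove the first claim. Write $\bar q_k=q_i(2^k)$.

\noindent\textbf{Case 1:} $2^\ell\ge\mu_i$. By Lemma~\ref{lem:facts}(a), $\bar q_{\ell+1}\le\frac23\bar q_\ell$. So genuine records give $p_{ib\ell}\ge\pi_{ib}(\ell)/6$, while $m_{ib}(g)\le2m_{ib}(\ell)$.

\noindent\textbf{Case 2:} $2^\ell<\mu_i$. The event $b_i=b$ implies $s_i<t$, where $t=2^{b-j+1}$. By Lemma~\ref{lem:facts}(a),
\[m_{ib}(g)\le R_i(2^g)(1-q_i(t))\le2^{b-j+1}(1-\bar q_g).\]
The same lemma gives $1-\bar q_{g+1}\ge1-\bar q_{\ell+1}\ge\frac43(1-\bar q_\ell)$. Hence $\bar q_\ell^2-\bar q_{g+1}^2\ge\frac12(\bar q_\ell-\bar q_{g+1})\ge\frac18(1-\bar q_g)$. The left side is the probability that $\fl{\min\{s_i,v_i\}}\in[\ell,g]$. So decoys give
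\[2^\ell p_{ib\ell}\ge\frac{2^b(1-\bar q_g)}{32(2L+1)}.\]
The claim follows, as $2^j\ge L^6$.
\end{proof}

For $\ell\le g\le\ell+2L$ define $y_{ib\ell}(g)=m_{ib}(g)/(12\cdot2^\ell p_{ib\ell})\in[0,1]$, with $0/0=0$. When bidder $i$ has record $(b,\ell)$, we write $\ell_i=\ell$ and $y_i=y_{ib\ell}$.

Let $S^*$ maximize $\sum_{i\in S}2^{\ell_i}$ among the feasible sets of marked bidders with genuine records and $|\ell_i|\le N$. By~\eqref{eq:thin}, we can fix $N$ so large that
\begin{equation}\label{eq:T}
T:=\E\sum_{i\in S^*}2^{\ell_i}\ge\tfrac14\,\E\,W(X).
\end{equation}

Give each bidder an independent uniform \emph{position} $u_i\in[0,1]$. Let $z$ be uniform in $[1/4,1/2]$, and let $J=\{i:u_i\le z\}$. Using fresh randomness, draw $\tilde S$ from the conditional law of $S^*\cap J$ given $J$ and the records of $J$. This law is computed from the prior, without knowledge of $F$. The set $\tilde S$ is feasible, and $\E[z^{-1}\sum_{i\in\tilde S}2^{\ell_i}]=T$. For $0\le r<L$ let
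\[
G_r=\E\Big[z^{-1}\sum_{i\in\tilde S}2^{\ell_i}\big(y_i(\ell_i+r)-y_i(\ell_i+r+1)\big)\Big].
\]
Informally, $G_r$ is the virtual surplus that lies $r$ levels above the resampled winners. The next lemma says that these amounts account for the value of the winners.

\begin{lem}\label{lem:tele}
$\sum_{r<L}G_r\ge T/12-C\,\Rev$.
\end{lem}
\begin{proof}
The sum telescopes to $y_i(\ell_i)-y_i(\ell_i+L)$. Let $c_i$ be the probability that the record $(b,\ell)$ of $i$ is genuine, given $F$ and the record. Then $c_i\le\pi_{ib}(\ell)/(2p_{ib\ell})$. If $2^{\ell_i}\ge\mu_i$, Lemma~\ref{lem:facts}(c) gives $y_i(\ell_i)-y_i(\ell_i+L)\ge y_i(\ell_i)/2\ge c_i/12$. Otherwise the difference is at least $-1\ge c_i/12-2$. The members of $\tilde S$ of this second kind have total weight $\sum2^{\ell_i}\le W(\mu)$.

Given $F$, $J$ and the records, $\tilde S$ is independent of which records are decoys. So $\E\sum_{i\in\tilde S}2^{\ell_i}(1-c_i)$ is the expected weight of the decoys in $\tilde S$, which is at most $\E\,W(\min\{s,v\})$. Since $z^{-1}\le4$, Lemma~\ref{lem:simple}(a,b) completes the proof.
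\end{proof}

The main technical lemma says that this surplus can be collected. Let $\lambda=L^{-4}$ and $\Lambda=\ln(1/\lambda)$.

\begin{lem}\label{lem:main}
Let $\cR\subseteq\{0,\ldots,L-1\}$ be an interval with least element $r_0$, and let $L^{-2}\le\epsilon\le1/10$. Put $d=\lceil\log(\Lambda/\epsilon^2)\rceil$ and $K=900\log(1/\epsilon)$. Then
\[
\sum_{r\in\cR}G_r\le C\epsilon|\cR|\,T+Cd\max\Big\{K,\frac{\Lambda^2}{2^{r_0}\epsilon^4}\Big\}\Rev.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:prior}]
Let $c>0$ be a small absolute constant. For each $r<j$, apply Lemma~\ref{lem:main} with $\cR=\{r\}$ and $\epsilon=c/(r+1)^2$. Here $d$ and $K$ are $O(\log\log L)$, and $\sum_r(r+1)^82^{-r}$ converges. So the coefficients of $\Rev$ sum to $O(\log^2L\log\log L)$.

Apply it once more with $\cR=\{j,\ldots,L-1\}$ and $\epsilon=c/L$. Now $d$ and $K$ are $O(\log L)$. As $2^j\ge L^6$, the coefficient of $\Rev$ is $O(\log^2L)$.

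The coefficients of $T$ sum to at most $3Cc$, which is at most $1/24$ for small $c$. Lemma~\ref{lem:tele} then gives $T\le C\log^2L\log\log L\cdot\Rev$. Combine this with~\eqref{eq:T} and Lemma~\ref{lem:marks}.
\end{proof}

To prove Lemma~\ref{lem:main} we examine the members of $\tilde S$ in a narrow window of positions, and establish three properties.
\begin{enumerate}
\item Given a plan that costs little information, they are close to an independent sample (Lemmas~\ref{lem:kl} and~\ref{lem:linear}).
\item After they are shifted upward, few of them compete for the same bidder and level (Lemma~\ref{lem:kept}).
\item They can then be coupled with the candidates of a real market (Lemma~\ref{lem:couple}).
\end{enumerate}

\subsection{The Plans}

Fix $\cR$ and $\epsilon$, and let $\theta=\min\{2^{-r_0}/K,\ \epsilon^4/\Lambda^2\}$. Draw $\sigma$ uniformly from $[0,\sqrt\theta]$. Let $\cG$ consist of the integers in $[-N,N+L]$ that lie in a uniformly random residue class modulo $d$. Note that $d\le L$. We treat the \emph{parameters} $z,\sigma,\cG$ as fixed, and say explicitly when we average over them.

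Each bidder independently receives the \emph{shift} $r\in\cR$ with probability $w_r=2^{r_0-r-1}$, and no shift with the remaining probability. A \emph{slot} at level $g\in\cG$ is a tuple $e=(i,b,\ell,r)$ with $b\le\ell$, $r\in\cR$ and $\ell+r=g$. Bidder $i$ \emph{occupies} $e$ if it has record $(b,\ell)$ and shift $r$. We then call $g$ its \emph{target}. Given $F$, this happens with probability $p_e=w_rp_{ib\ell}$. Write $y_e=y_{ib\ell}$.

Let $k_g$ be the expected number of members of $S^*$ with target $g$, and define $k_{\ge g}$ and $k_{>g}$ by summing over $\cG$. The average of $\theta\sum_g2^gk_g$ over the parameters is
\[M=\theta\,2^{r_0-1}|\cR|\,T/d.\]

A bidder with a target is \emph{flagged} if it belongs to $\tilde S$, or if an independent coin of bias $\lambda$ comes up heads. We call this the \emph{resampled experiment}, and we work in it by default. The \emph{original experiment} uses $S^*$ in place of $\tilde S$. The two experiments give the same joint law to the positions, records, shifts, memberships and flags of the bidders in $J$.

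Let $B_x$ list the identities, positions, records and shifts of the bidders with positions at most $x$. In the resampled experiment, the flags of $J$ are independent of $F$ given $B_z$. The informants are the bidders with $u_i\le z-\theta$, and we write $B=B_{z-\theta}$. The \emph{window} consists of the bidders with $z-\theta<u_i\le z$. A non-informant lies in it with probability $\bar\theta=\theta/(1-z+\theta)\le2\theta$.

Let $a_g$ list the flags of the bidders with target $g$ and position at most $\sigma$. This defines the plan $a$, and $Q$ is its law given $B$. For a slot $e$ at level $g$ that belongs to a non-informant $i$, define in the original experiment
\[
\rho_e=\Pr[i\text{ occupies }e\mid B,a_{\ge g}],\qquad\nu_e=\Pr[i\in S^*\mid B,a_{\ge g},\ i\text{ occupies }e],
\]
with $\nu_e=0$ if $\rho_e=0$. Let $f_e=\lambda+(1-\lambda)\nu_e$. From now on, all slots belong to non-informants.

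In the original experiment, the position of a non-informant is independent of everything else. Hence in both experiments, given $B$ and $a_{\ge g}$, slot $e$ is occupied by a window bidder with probability $\bar\theta\rho_e$. That bidder is then a member of the set with probability $\nu_e$, and it is flagged with probability $f_e$.

We compare the resampled experiment with a \emph{reference law} for level $g$. Given $F$ and $B$, the reference law is generated as follows.
\begin{itemize}
\item Each non-informant independently becomes a window bidder occupying its slot $e$ with probability $\bar\theta p_e$, for the slots $e$ at all levels.
\item Independently, $a_{\ge g}$ is drawn from $Q$.
\item The window bidders with targets above $g$ are flagged independently with probability $\lambda$. Those with target $g$ are flagged independently with probability $f_e$.
\end{itemize}
Let $\Delta_g$ be the relative entropy of the true law of these variables with respect to the reference law, averaged over $F$ and $B$. Put $\err_g=\epsilon\theta k_{\ge g}+\Delta_g/\epsilon$.

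\begin{lem}\label{lem:kl}
The average of $\sum_g2^g\err_g$ over the parameters is at most $16\epsilon M$.
\end{lem}
\begin{proof}
Apply the chain rule in the order above. The occupied slots have the same law under both measures, so three terms remain. By convexity, we only increase them by conditioning on all of $B_z$. After that $F$ can be dropped, and we can compute in the original experiment.

We use the following bound repeatedly. Given the set $S^*$, any collection of flags has relative entropy $\Lambda$ per member of $S^*$ with respect to independent coins of bias $\lambda$. By convexity, the expectation is no larger when $S^*$ is not given.

\emph{The plan.} For $x\ge\sigma$, let $\Phi(x)$ be the expected relative entropy of the law of $a_{\ge g}$ given $B_x$, with respect to independent coins of bias $\lambda$. Then $\Phi$ is nondecreasing and $0\le\Phi\le\Lambda\sigma k_{\ge g}$. The first term is at most $\Phi(z)-\Phi(z-\theta)$. Its average over $z$ is at most $4\theta\Lambda\sqrt\theta\,k_{\ge g}$.

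\emph{The flags above level $g$.} This term is at most $\theta\Lambda k_{>g}$.

\emph{The flags at level $g$.} For $x'\le x$, let $\zeta_i(x,x')$ be the probability that $i$ is flagged, given the following:
\begin{itemize}
\item the slot that $i$ occupies;
\item the entries of $B_x$ for the other bidders;
\item the flags of the other bidders with positions at most $x'$ and targets at least $g$.
\end{itemize}
Let
\[\Psi(x,x')=\sum_i\E\big[\one\{i\text{ has target }g\}\,\kl(\zeta_i(x,x')\|\lambda)\big].\]
By convexity, $\Psi$ is nondecreasing in each argument and $0\le\Psi\le\Lambda k_g$.

Reveal the flags of the window bidders with target $g$ one at a time. The term for a bidder $i$ in slot $e$ is at most the expectation of $\kl(\zeta_i'\|f_e)$. Here $\zeta_i'$ is the probability that $i$ is flagged given $B_z$, $a_{\ge g}$ and the flags of all other window bidders with targets at least $g$. Now $f_e=\zeta_i(z-\theta,\sigma)$ is a conditional expectation of $\zeta_i'$. So $\kl(\zeta_i'\|f_e)$ has the same expectation as $\kl(\zeta_i'\|\lambda)-\kl(f_e\|\lambda)$.

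Bidder $i$ is in the window with probability $\theta$, independently of everything else. Rearranging $[0,z]$ so that the window follows $[0,\sigma]$ shows that $\zeta_i'$ is distributed as $\zeta_i(z,\sigma+\theta)$. So the third term is at most
\[\theta\big(\Psi(z,\sigma+\theta)-\Psi(z,\sigma)\big)+\theta\big(\Psi(z,\sigma)-\Psi(z-\theta,\sigma)\big).\]
Its average over $\sigma$ and $z$ is at most $\theta(\sqrt\theta+4\theta)\Lambda k_g$.

Altogether, the average of $\Delta_g$ over $\sigma$ and $z$ is at most $\theta\Lambda(6\sqrt\theta\,k_{\ge g}+k_{>g})$. The levels of $\cG$ are $d$ apart, so
\[\sum_g2^gk_{\ge g}\le2\sum_g2^gk_g\qquad\text{and}\qquad\sum_g2^gk_{>g}\le2^{1-d}\sum_g2^gk_g.\]
Both $\Lambda\sqrt\theta$ and $\Lambda2^{-d}$ are at most $\epsilon^2$. Hence the average of $\sum_g2^g\Delta_g$ is at most $14\epsilon^2M$, and the lemma follows.
\end{proof}

Let $\cA_g$ be the set of slots at level $g$ that are occupied by window members of $\tilde S$. Then $\E|\cA_g|=\theta k_g$. Call a slot \emph{thick} if $f_e\ge L^{-2}$, and \emph{thin} otherwise. In the next two lemmas, sums are over slots at level $g$.

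\begin{lem}\label{lem:linear}
We have $\bar\theta\,\E\sum_{e\text{ thick}}\rho_ef_e\le2\theta k_g$. Moreover, let $\psi_e\in[0,1]$ be functions of $(F,B,a_{\ge g})$ that vanish on thin slots. Then
\[\Big|\E\sum_{e\in\cA_g}\psi_e-\bar\theta\,\E\sum_ep_ef_e\psi_e\Big|\le C\,\err_g.\]
\end{lem}
\begin{proof}
Let $Z=\bar\theta\,\E\sum_{e\text{ thick}}\rho_ef_e$. This is the expected number of flagged window bidders in thick slots. The coins of the window bidders are independent of $B_z$ and $a$. So the expected number of these bidders that are outside $\tilde S$ is at most $\lambda\bar\theta\,\E\sum_{e\text{ thick}}\rho_e\le\lambda L^2Z\le\epsilon Z$. Thus $Z\le\theta k_g+\epsilon Z$, which gives the first claim.

Let $Y$ be the sum of $\psi_e$ over the slots of the flagged window bidders. By the above, $\E Y\le2\theta k_g$, and $\E Y$ is within $2\epsilon\theta k_g$ of $\E\sum_{e\in\cA_g}\psi_e$. Under the reference law, given $(F,B,a_{\ge g})$, $Y$ is a sum of independent $[0,1]$-valued terms with mean $\bar\theta\sum_ep_ef_e\psi_e$. Now apply~\eqref{eq:sum}.
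\end{proof}

\subsection{Collisions Between Shifts}

Up to $|\cR|$ slots share a triple $(i,b,g)$, and all of them will be represented by the same bidder at the same level. We show that most of the surplus lies in slots whose probabilities $f_e$ sum to at most $K$ for each triple. This is where we use the fact that $S^*$ consists of marked bidders.

A \emph{bucket} is the set of slots with a given triple $(i,b,g)$ whose $\rho_e$ lies in a given interval $[2^k,2^{k+1})$. It is \emph{crowded} if its values $\nu_e$ sum to at least $144$. In the resampled experiment, let
\[\tilde\rho_e=\E[p_ey_e(g)\mid B,a_{\ge g}].\]
Since $p_ey_e(g)=2^{r_0}\pi_{ib}(g)/24$, this depends on $e$ only through $(i,b,g)$. A slot is \emph{kept} if it is thick, its bucket is not crowded, and $\epsilon\tilde\rho_e\le\rho_e\le\tilde\rho_e/\epsilon$. Whether a slot is kept is determined by $B$ and $a_{\ge g}$.

\begin{lem}\label{lem:kept}
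For each $(i,b,g)$, the sum of $f_e$ over the kept slots is at most $K$. The expected sum of $y_e(g)$ over the thick slots of $\cA_g$ that are not kept is at most $C\,\err_g$.
\end{lem}
\begin{proof}
The kept slots of one triple lie in at most $2\log(1/\epsilon)+2\le3\log(1/\epsilon)$ buckets. None of these is crowded, and $f_e\le2\nu_e$ for thick slots. This gives the first claim. For the second, there are three ways in which a thick slot can fail to be kept.

\noindent\textbf{Case 1:} Its bucket is crowded.

Work in the original experiment. Call the slot with the least $\ell$ in a bucket its \emph{base}. Let $N_1$ be the expected number of non-informants in $S^*$ that occupy a slot of a crowded bucket. Let $N_2$ be the expected number of non-informants that occupy the base of a crowded bucket. Then $N_1$ is the expected sum of $\rho_e\nu_e$ over the crowded buckets, and $N_2$ is the expected sum of $\rho_e$ over their bases. So $N_1\ge72N_2$.

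Given $F$ and $B$, the samples, values, records, shifts and marks of different non-informants are independent. Compare their joint law with $a_{\ge g}$ to the law in which $a_{\ge g}$ consists of independent coins of bias $\lambda$. As in Lemma~\ref{lem:kl}, the expected relative entropy is $I\le\Lambda\sigma k_{\ge g}\le\epsilon^2k_{\ge g}$.

Members of $S^*$ are marked and have genuine records. Within a bucket, $w_r$ is proportional to $2^\ell$. So by Lemma~\ref{lem:dom}, the sum of $w_rp^*_{ib\ell}$ over a bucket is at most $12p_e$, where $e$ is its base. Let $N_3$ be the expected sum of $p_e$ over the bases of the crowded buckets. Two applications of~\eqref{eq:sum}, with $1/2$ in place of $\epsilon$, give
\[N_1\le18N_3+2I\qquad\text{and}\qquad N_3\le2N_2+4I.\]
Hence $N_1\le36N_2+74I\le N_1/2+74I$. The expected number of slots of $\cA_g$ in crowded buckets is therefore $\bar\theta N_1\le148\bar\theta I\le C\,\err_g$.

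\noindent\textbf{Case 2:} $\tilde\rho_e<\epsilon\rho_e$.

Apply Lemma~\ref{lem:linear} with $\psi_e=y_e(g)$ on these slots. Up to $C\,\err_g$, their contribution is the sum over these slots
\[\bar\theta\,\E\sum f_e\tilde\rho_e\le\epsilon\bar\theta\,\E\sum f_e\rho_e\le2\epsilon\theta k_g.\]

\noindent\textbf{Case 3:} $\rho_e<\epsilon\tilde\rho_e$.

The expected number of these slots in $\cA_g$ is at most
\[\bar\theta\,\E\sum\rho_ef_e\le\epsilon\bar\theta\,\E\sum_{e\text{ thick}}p_ef_ey_e(g)\le\epsilon(\theta k_g+C\,\err_g),\]
again by Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Coupling with the Market}

Set $\kappa=K\bar\theta\,2^{r_0}/24\le1/12$. For every slot $e$ with triple $(i,b,g)$, and $g\le g'\le g+d$,
\begin{equation}\label{eq:scale}
2^g\,\bar\theta p_e\,y_e(g')=\kappa\,m_{ib}(g')/K.
\end{equation}
Let $\cK$ be either the set of kept slots or the set of thin slots. Define $\gamma_{ibg}$ to be the sum of $f_e/K$ over the slots of $\cK$ with triple $(i,b,g)$. For the kept slots, $\gamma_{ibg}\le1$ by Lemma~\ref{lem:kept}. For the thin slots, $\gamma_{ibg}\le|\cR|L^{-2}\le1/L$. In either case $Q$ and $\gamma$ can be computed from the prior and $B$, so they specify an audited mechanism.

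The \emph{market} consists of the role, floor, level and number $\omega_i$ of each non-informant. It is all that the mechanism uses besides $B$. In the next lemma the market is generated anew, and it need not agree with the records of the non-informants in the experiment.

\begin{lem}\label{lem:couple}
The resampled experiment can be extended by a market that has the correct law given $F$ and $B$, so that the plan $a$ of the experiment satisfies the following.
\begin{enumerate}
\item[(a)] $\E\,t(a)\ge\sum_g2^g\big(\E\sum_{e\in\cA_g\cap\cK}y_e(g)-C\,\err_g\big)$.
\item[(b)] $\E\,\hat D_g(a)\le(1-\epsilon)^{-1}2^g\,\bar\theta\,\E\sum_ep_ef_ey_e(g+1)$, where the sum is over the slots of $\cK$ at level $g$.
\item[(c)] If $P$ is the law of $a$ given $F$, $B$ and the market, then $\E\,\KL(P_{\ge g}\|Q_{\ge g})\le\sum_{g'\ge g}\Delta_{g'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $F$ and $B$, and go through the levels $g\in\cG$ from the top down. At level $g$, first reveal $a_g$, and then take the non-informants in a fixed order. At step $(g,i)$, reveal whether $i$ is a window bidder with target $g$. If it is, reveal its slot and flag.

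For a slot $e$ of $i$ at level $g$, let $P'_e$ be the probability, given everything revealed before this step, that $i$ is a flagged window bidder in $e$. Let $P_e=\bar\theta p_ef_e$. Under the reference law the same conditional probability is at most $P_e/(1-\bar\theta)$. Since $(1+\epsilon)/(1-\bar\theta)\le1+2\epsilon$, the chain rule and~\eqref{eq:excess} give
\begin{equation}\label{eq:seq}
\E\sum_{e\text{ at level }g}\big(P'_e-(1+2\epsilon)P_e\big)^+\le\Delta_g/\epsilon.
\end{equation}

If $i$ turns out to be a flagged window bidder in a slot $e=(i,b,\ell,r)\in\cK$, we \emph{propose} $i$ with floor $b$ with probability
\[\big(y_e(g)-2^{-d}y_e(g+d)\big)\min\{1,P_e/P'_e\}.\]
By~\eqref{eq:scale}, given the past, $i$ is proposed with floor $b$ with probability at most $\kappa\gamma_{ibg}(\pi_{ib}(g)-\pi_{ib}(g+d))$. In a true market, this is the probability of the event $E_b$ that $i$ is a candidate with floor $b$, with level in $[g,g+d)$, and with $\omega_i\le\gamma_{ibg}$.

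We build the market during the same steps. Say that $i$ is \emph{placed at $g$} if it is a candidate with floor at most $g$ and level in $[g,g+d)$. These events are disjoint for different $g$. By Lemma~\ref{lem:facts}(d), their union has probability at most $L^{-2}\le\epsilon$.

Suppose that $i$ is not yet placed at step $(g,i)$. We decide whether it is placed at $g$, and if so we draw its floor, level and $\omega_i$. The required law is that of a true market, conditioned on $i$ not being placed earlier. This conditioning only increases the probabilities of the disjoint events $E_b$. So we can proceed as follows. If $i$ is proposed with floor $b$, draw from the required law conditioned on $E_b$. If $i$ is not proposed, draw from the residual law, which is the one that makes the mixture equal to the required law given the past. After the last step, complete each bidder that was never placed from its true conditional law.

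All of these choices use only revealed information and fresh randomness, so they do not alter the probabilities $P'_e$. Given the past, the law of each placement outcome depends only on $F$ and on whether the bidder is already placed. Hence the market has the correct law.

(a) Form a sale from the members of $\tilde S$ that are proposed while still unplaced, assigning each its target. They are available at these levels, and they form a feasible set. The residual law places a bidder with no more than the required probability, and a bidder with target $g$ is never proposed above $g$. So, given the whole resampled experiment, such a bidder is placed above $g$ with probability at most $\epsilon$. Since $2^{-d}\le\epsilon$, the occupant of $e\in\cA_g\cap\cK$ enters the sale with probability at least
\[y_e(g)-2\epsilon-(1-P_e/P'_e)^+\ \ge\ y_e(g)-4\epsilon-\frac{(P'_e-(1+2\epsilon)P_e)^+}{P'_e}.\]
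Summed over all flagged window bidders with target $g$, the last term has expectation at most $\Delta_g/\epsilon$, by~\eqref{eq:seq}. This proves (a).

(b) Auditors arise only in the final completion. There, bidder $i$ becomes an auditor with floor $b$ and level at least $g+1$ with probability at most $\kappa\pi_{ib}(g+1)/(1-\epsilon)$. So $\E\,\hat D_g(a)\le(1-\epsilon)^{-1}\E\sum_{i,b}\kappa\gamma_{ibg}m_{ib}(g+1)$. Now use~\eqref{eq:scale}.

(c) Let $O_g$ be the placement outcomes at level $g$. Given $F$, $B$ and $O_{>g}$, they are independent of $a_{\ge g}$. The final completion does not depend on $a$ either. Therefore
\[P(a)=\prod_g\Pr[a_g\mid F,B,a_{>g},O_{>g}].\]
By the chain rule, it suffices to show that the factor for level $g$ has expected relative entropy at most $\Delta_g$ with respect to $Q(a_g\mid a_{>g})$. The outcomes $O_{>g}$ are a randomized function of $F$, $B$, $a_{>g}$, and the slots and flags of the window bidders with targets above $g$. By convexity, we may condition on these variables instead. Given them, $a_g$ has law $Q(a_g\mid a_{>g})$ under the reference law. So the resulting quantity is one term in a chain rule expansion of $\Delta_g$.
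\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
First let $\cK$ be the thin slots. Every available candidate has $\omega_i\le1/L$, so $t(a)\le W(\one\{\omega\le1/L\}2^{\hat v})$, with zero entries for the informants. By Lemmas~\ref{lem:couple}(a) and~\ref{lem:simple}(c),
\[\sum_g2^g\,\E\sum_{e\in\cA_g\text{ thin}}y_e(g)\le C\,\Rev+C\sum_g2^g\err_g.\]

Next let $\cK$ be the kept slots. Use the distribution $P$ from Lemma~\ref{lem:couple}(c) in the maximization that defines $V$. Its expected penalty is at most $\sum_g\tau_g\sum_{g'\ge g}\Delta_{g'}\le4\sum_g2^g\Delta_g/\epsilon$. By Lemmas~\ref{lem:couple}(b) and~\ref{lem:linear},
\[(1+3\epsilon)\,\E\,\hat D_g(a)\le2^g\Big(\E\sum_{e\in\cA_g\text{ kept}}y_e(g+1)+C\,\err_g\Big).\]
With Lemmas~\ref{lem:couple}(a) and~\ref{lem:audit}, this gives
\[\sum_g2^g\,\E\sum_{e\in\cA_g\text{ kept}}\big(y_e(g)-y_e(g+1)\big)\le\E V+C\sum_g2^g\err_g\le C\,\Rev+C\sum_g2^g\err_g.\]

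The remaining slots are covered by Lemma~\ref{lem:kept}. Since $y_e(g+1)\ge0$, adding the three bounds yields
\[\sum_g2^g\,\E\sum_{e\in\cA_g}\big(y_e(g)-y_e(g+1)\big)\le C\,\Rev+C\sum_g2^g\err_g.\]

Now average over the parameters. Given $z$, $J$, $F$, the records and $\tilde S$, a member of $\tilde S$ lies in the window with probability $\theta/z$. Independently, it has shift $r$ with probability $2^{r_0-r-1}$, and then $\ell_i+r\in\cG$ with probability $1/d$. So the left side averages to $(\theta2^{r_0-1}/d)\sum_{r\in\cR}G_r$. By Lemma~\ref{lem:kl}, the right side averages to at most $C\,\Rev+C\epsilon M$. Dividing by $\theta2^{r_0-1}/d$ and substituting the values of $M$ and $\theta$ proves the lemma.
\end{proof}

\end{document}
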